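\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
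\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{center}
{\Large The Lie-Tresse theorem at a prescribed jet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Keywords}: Lie pseudo-groups, differential invariants, moving frames

\noindent{\bf 2020 Mathematics subject classification}: 53A55, 58H05, 22F05, 12H05

\begin{abstract}
We bound the number of generating differential invariants of a Lie pseudo-group, in $n\ge2$ independent and $m$ dependent variables, near an arbitrary jet in the domain of a moving frame. The answer is governed by the rank $t$ of the jet. If $t\ge n-1$, then $2m+7$ invariants and $n$ invariant derivations suffice, however large the pseudo-group is. If $t\le n-2$, there is no bound in terms of $n$ and $m$. For Lie groups we find the minimal number exactly at every jet with $t\ge1$: it is $\max\{1,m+1-(n-1)t\}$, unless the whole group preserves the jet's formal section, in which case $m$ replaces $m+1$.
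\end{abstract}

\section{Introduction}

Let a Lie pseudo-group $\cH$ act on a bundle with $n$-dimensional base and $m$-dimensional fibers. The Lie-Tresse theorem says that its differential invariants are functions of finitely many of them and of their invariant derivatives. Arnaldsson \cite{A} derived the theorem for eventually free pseudo-groups from the involutive moving frame. He obtained at most $n\dim\cH_{r-1}$ generators on the domain of the frame, where $r$ is the order of $\cH$. The bounds of Hubert \cite{H} for Lie groups and of Kruglikov and Lychagin \cite{KL} for algebraic pseudo-groups likewise grow with the group. Much smaller generating sets are known at \emph{generic} jets. This is so for curves (see \cite{KSS}), for surfaces in several classical geometries \cite{HO,O}, and, for differential fields, by the primitive element theorems of Kolchin and Pogudin \cite{K,P}. Such arguments discard a singular set, which may contain the section one wishes to study.

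Here we fix an arbitrary infinite jet $z$ in the domain of a moving frame and ask how many invariants generate near $z$. Let $t$ be the number of invariants with independent horizontal differentials at $z$. There are two main results. First, Theorem \ref{thm:main} shows that a bound independent of the pseudo-group exists if and only if $t\ge n-1$. In that range $2m+7$ invariants suffice for suitable invariant derivations, and $2m+6+\binom{n+1}2$ suffice for any prescribed ones, such as those of the moving frame. Neither transitivity nor algebraicity is assumed, and freeness can be weakened. Second, for Lie groups, Theorem \ref{thm:lie} gives the exact minimum whenever $t\ge1$, along with the optimal bound $m+1$ for prescribed derivations. When $t=0$ the minimum is a number computed by Lie algebra cohomology, provided that number is at least $m+n$. We do not find the exact value when it is smaller, and we do not know whether the coefficient $2$ of $m$ is needed for infinite dimensional pseudo-groups.

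Several ideas are borrowed. The count that produces $2m+1$ is that of Whitney's embedding theorem, carried out on jets as in Gromov \cite[\S2.3.8]{Gr}. Storing invariants in the derivations is a relative of the commutator trick \cite{HO}. Weighted orders come from Morimoto's theory of filtered manifolds (see \cite{N}). Our algebraic tool is in the spirit of the theorems of Stafford \cite{S} and of Albert, Moser and Philipp \cite{AMP} on torsion modules over Weyl algebras, although our coefficient rings are not Noetherian.

Section \ref{sec:pg} fixes the setting and turns generation into a linear question. Section \ref{sec:LT} treats pseudo-groups and Section \ref{sec:lie} treats Lie groups. The Appendix, which is independent of the rest, proves the algebraic tool.

\section{Lie pseudo-groups and invariant frames}\label{sec:pg}

\subsection{Differential invariants near a jet}

Throughout, $n\ge2$ and all data are real analytic. Let $\cH$ act on a bundle $\E$ with coordinates $(x,u)\in\R^n\times\R^m$. Fix $z\in J^\infty(\E)$ over $x=0$. Let $\F$ be the ring of germs at $z$ of analytic functions of finitely many jet coordinates. We write $D_i$ for the total derivatives and $d=d_H+d_V$ for the splitting into horizontal and contact parts. Invariance means invariance under the prolonged infinitesimal generators. An \emph{invariant frame} is a tuple $\D$ of $n$ invariant operators $\D_i=\sum_jp_i^jD_j$ with $p_i^j\in\F$ and $\det p(z)\ne0$.

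\begin{definition}
The jet $z$ is \emph{admissible} if it has an invariant frame and, for every large $k$, the orbits in $J^k(\E)$ have constant dimension near the projection of $z$.
\end{definition}

By persistence of freeness, every jet in the domain of a moving frame is admissible \cite{OP1,OP2}. We assume from now on that $z$ is admissible.

Let $A\subset\F$ be the local ring of invariants and $A_k$ the subring of those of order $\le k$. By the Frobenius theorem, for large $k$ the ring $A_k$ consists of the convergent power series in finitely many invariants, which we call coordinates. Their differentials span the annihilator of the orbit. The \emph{rank} of $z$ is
\[
t=\dim\{d_HF|_z:F\in A\}.
\]
For a word $K=i_1\dots i_p$ put $\D_K=\D_{i_1}\cdots\D_{i_p}$. A tuple $w$ of invariants \emph{generates} with respect to $\D$ if every element of $A$ is an analytic function of finitely many $\D_Kw_a$. Every smooth invariant germ is then a smooth function of these. Let $\gen(z,\D)$ be the least length of such a tuple, and let $\gen(z)$ be its minimum over all invariant frames.

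The symbols $\big(\sum_{|J|=k}\xi^J\,\partial F/\partial u^\alpha_J(z)\big)_\alpha$ of the $F\in A_k$ form a space $M_k\subset\R[\xi]^m$, which is isomorphic to $dA_k|_z/dA_{k-1}|_z$ for large $k$. Applying $\D_i$ multiplies the symbol by $\sum_jp_i^j(z)\xi_j$. So the $M_k$, for large $k$, form a graded submodule of $\R[\xi]^m$. Denote its rank by $m_0\le m$. By Hilbert's basis theorem it is generated in some degree $k_0$. We are free to increase $k_0$, and always take it at least as large as the orders of the coefficients of the frames in use.

Put $B_p=A_{k_0+p}$ and let $I=(I_1,\dots,I_N)$ be coordinates for $B_0$. Then the $\D_KI_j$ with $|K|\le p$ include coordinates for $B_p$, and in particular $I$ generates. The number $N_p$ of coordinates of $B_p$ satisfies
\begin{equation}\label{eq:growth}
N_p-N_{p-1}=\frac{m_0\,p^{n-1}}{(n-1)!}+O(p^{n-2}),\qquad
N_p=\frac{m_0\,p^n}{n!}+O(p^{n-1}).
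\end{equation}

\subsection{A criterion for generation}

Let $\Omega=A\,dA$, and let $\Omega(w)$ be the $A$-span of the forms $d\D_Kw_a$. For one independent variable, an inversion theorem of the following kind appears in \cite{Po}.

\begin{prop}\label{prop:crit}
If $\Omega(w)=\Omega$, then $w$ generates.
\end{prop}

\begin{proof}
Choose $b\ge1$ such that $w_a\in B_b$ and $dI=\sum_{|K|\le b}\lambda_K\,d\D_Kw$ with matrices $\lambda_K$ over $B_b$. Taking Lie derivatives along a word $J$ with $|J|\le3b$ gives
\[
d\D_JI=\sum_K\lambda_{JK}\,d\D_Kw.
\]
If $|K|\le2b$, then $\D_Kw$ has entries in $B_{3b}$. If $|K|>2b$, then fewer than $2b$ derivatives have fallen on the coefficients, so $\lambda_{JK}$ has entries in $B_{3b}$. Put $G_J=\sum_{|K|>2b}\lambda_{JK}\D_Kw$. Then
\[
dG_J=d\D_JI-\sum_{|K|\le2b}\lambda_{JK}\,d\D_Kw+\sum_{|K|>2b}(d\lambda_{JK})\D_Kw
\]
involves only the differentials of the coordinates $\zeta$ of $B_{3b}$. Hence $G_J$ is a function of $\zeta$ alone. Consider the equations in $\zeta$, with parameters $W_K$,
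\[
(\D_Kw)(\zeta)=W_K\quad(|K|\le2b),\qquad
G_J(\zeta)=\sum_{|K|>2b}\lambda_{JK}(\zeta)W_K\quad(|J|\le3b).
\]
They hold when $W_K=\D_Kw$. At the base point, the span of their differentials in $\zeta$ contains every $d\D_JI_j$ with $|J|\le3b$, so they have full rank in $\zeta$. By the implicit function theorem $\zeta$, and hence $I$, is a function of the $\D_Kw$.
\end{proof}

\subsection{Adapted frames}

Choose $y^1,\dots,y^t\in A$ that vanish at $z$ and have independent horizontal differentials there. A frame $\nabla$ is \emph{adapted} if $\nabla_iy^a=\delta_i^a$. Any invariant frame $\D$ yields an adapted one through an invertible matrix whose entries are rational in the $\D_iy^a$.

The brackets $[\nabla_i,\nabla_j]$ kill $y$, so they are combinations of $\nabla_{t+1},\dots,\nabla_n$. Therefore the ideal
\[
\fs=(\nabla_iF: i>t,\ F\in A)\subset A
\]
is stable under all $\nabla_j$. Its elements vanish at $z$, by the definition of $t$.

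If $t\ge1$, put
\begin{equation}\label{eq:XY}
X=\nabla_1,\qquad Y=\sum_{j=0}^{n-2}\frac{(y^1)^j}{j!}Y_j,
\end{equation}
where the $Y_j$ are constant combinations of $\nabla_2,\dots,\nabla_n$. At $z$, the difference $(\operatorname{ad}X)^jY-Y_j$ is a combination of $\nabla_2,\dots,\nabla_n$ determined by $Y_0,\dots,Y_{j-1}$. We choose the $Y_j$ successively so that $(\operatorname{ad}X)^jY=\nabla_{j+2}$ at $z$. Then $X,Y$ are \emph{bracket generating}: they and their iterated brackets span all $\nabla_i$ over $A$.

\begin{lemma}\label{lem:store}
If $y^1,\dots,y^t,w_1,\dots,w_h$ generate with respect to $\nabla$, and $t\ge1$, then
\[
\gen(z,\D)\le t+h,\qquad \gen(z)\le\max\{1,h-(n-1)t\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the way $\nabla$ is obtained from $\D$. For the second, assume $w(z)=0$ and put $\D_i'=\nabla_i+\sum_{a\le t}q_i^a\nabla_a$. Take $q_1^a=y^{a+1}$ for $a<t$. Fill the other $(n-1)t+1$ entries of $q$ with distinct members of $w$, and with zeros if these run out. Since $\D_i'y^a=\delta_i^a+q_i^a$, repeated differentiation of $y^1$ produces all $y^a$ and all $q_i^a$. The $\nabla_i$ are combinations of the $\D_i'$ with coefficients rational in $q$. So $y^1$ and the unused $w_a$ generate with respect to $\D'$.
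\end{proof}

\subsection{Linearization}

Let $S$ be the formal section with Taylor series $z$, and let $\cO=\R[[x]]$. For $F\in\F$, let $\bar F\in\cO$ be its restriction to $S$. The restriction of $d_VF$ is the linearization $\ell_F:\cO^m\to\cO$. Let $\cK$ and $\cK_0$ be the fraction fields of $\cO$ and $\bar A$. The elements of $\fs$ vanish at $z$ with all their derivatives, so they restrict to zero. Thus every element of $\bar A$ is a formal series in $\bar y^1,\dots,\bar y^t$.

Let $\eta^1,\dots,\eta^s$ be invariants such that the $d\bar\eta^a$ are independent over $\cK$. If $F\in A$ satisfies $d\bar F=\sum\lambda_a\,d\bar\eta^a$, then $\lambda_a\in\cK_0$, and we define
\[
L_F=\ell_F-\sum_a\lambda_a\ell_{\eta^a}.
\]
By Cartan's lemma, $d\lambda_a=\sum\lambda_{ab}\,d\bar\eta^b$ with $\lambda_{ab}$ symmetric. Also $\ell_{\D_iF}=\D_i\ell_F+\sum_j(\partial_j\bar F)\ell_{p_i^j}$. These two facts give
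\begin{align*}
d\overline{\D_iF}-\sum\lambda_a\,d\overline{\D_i\eta^a}&=\sum(\D_i\lambda_a)\,d\bar\eta^a,\\
\ell_{\D_iF}-\sum\lambda_a\ell_{\D_i\eta^a}&=\D_i\ell_F-\sum\lambda_a\D_i\ell_{\eta^a}.
\end{align*}
So if $L_F$ and all $L_{\D_i\eta^a}$ are defined, then so is $L_{\D_iF}$, and
\begin{equation}\label{eq:rec}
L_{\D_iF}=\D_iL_F+\sum_a\lambda_aL_{\D_i\eta^a}.
\end{equation}

\begin{lemma}\label{lem:lower}
Suppose $k$ invariants generate with respect to $\D$. For a suitable choice of $\eta$, all $L_F$ with $F\in A$ are defined, and the $\cK_0\langle\D\rangle$-module that they span has $k+(n-1)t$ generators. In particular, $\gen(z)\ge m_0-(n-1)t$.
\end{lemma}

\begin{proof}
We count as in Schreier's index formula. The expressions $\D_Kw_a$ form a forest with $k$ roots, in which $F$ has the $n$ children $\D_iF$. Let $\eta^1,\dots,\eta^s$ be a maximal set of vertices that is closed under taking parents and has independent $d\bar\eta^a$. Then $s\le t$. Exactly $k+ns-s$ vertices outside this set are roots or children of its members, and $L$ is defined on them by maximality. Since $L_{\eta^a}=0$, formula \eqref{eq:rec} and the chain rule show that every $L_F$ is defined and lies in the module generated by these $k+(n-1)s$ operators. In each large degree $j$, the symbols of the $L_F$ span a $\cK$-space of dimension at least $\dim M_j$. So the $L_F$ span a submodule of $\cK\langle\partial\rangle^m$ of rank at least $m_0$.
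\end{proof}

\section{The Lie-Tresse theorem}\label{sec:LT}

Suppose $t\ge n-1$. Fix an adapted frame $\nabla$ and take $I$ to contain $y$. If $t=n$, the $\nabla_i$ commute. If $t=n-1$, write $T=\nabla_n$ and $[\nabla_i,\nabla_j]=c_{ij}T$. Let $c$ be the tuple of the $\binom n2$ invariants $c_{ij}$ in the second case, and the empty tuple in the first. For a tuple $w$ put
\[
Q(w)=\Omega/\Omega(y,c,w),
\]
computed with the frame $\nabla$.

The Lie derivative of a form $\alpha$ along $c_{ij}T$ is $c_{ij}$ times its Lie derivative along $T$, plus $\alpha(T)\,dc_{ij}$. The last term vanishes in $Q(w)$. So the Lie derivatives along the $\nabla_i$ make $Q(w)$ a module over the ring $\cR=A\langle\nabla\rangle$ of invariant differential operators. It is generated by the $dI_j$. If the $\Lambda_j$ are polynomials in $\nabla$ with coefficients in $\R[y]$, then
\begin{equation}\label{eq:add}
Q\Big(w,\sum\Lambda_jI_j\Big)=Q(w)\Big/\cR\sum\Lambda_j\,dI_j.
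\end{equation}
Our aim is to make $Q(w)$ vanish. We begin with its fibers.

\begin{lemma}\label{lem:whitney}
There is a tuple $w$ of $2m_0+1$ real polynomials in $I$ with the following property. Let $A\to\K$ be a homomorphism to a field and let $\tau:Q(w)\to\K$ be $A$-linear. Then $\tau(dI)=0$ in each of these cases:
\begin{enumerate}
\item the vectors $\nabla_1I,\dots,\nabla_nI$ are independent in $\K^N$;
\item $t=n-1$, the ideal $\fs$ maps to zero, and there is $\lambda\in\K$ with $\tau(dTF)=\lambda\tau(dF)$ for all $F\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $p$. Let $\zeta$ range over a small complex neighborhood of the base point in the coordinate space of $B_p$, and let $\tau$ range over tangent vectors at $\zeta$ with $\tau(dI)\ne0$. The pairs $(\zeta,\tau)$ at which the $\nabla_iI$ are independent form a manifold $\mathcal T_1$ of dimension $2N_p$, if there are any.

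If $t=n-1$, extend $I$ successively to coordinates of $B_1,\dots,B_{p-1}$, and let $F$ range over the $N_{p-1}-N$ added coordinates. In each order the $TF$ have independent symbols at $z$, because multiplication by a nonzero linear form is injective. Hence near the base point the forms $dTF-\lambda\,dF$ are independent for every $\lambda\in\CC$. The triples $(\zeta,\lambda,\tau)$ with $(TF)(\zeta)=0$ and $\tau(dTF)=\lambda\tau(dF)$ for these $F$ thus form a manifold $\mathcal T_2$ of dimension $2(N_p-N_{p-1}+N)+1$. On it $\nabla_1I,\dots,\nabla_{n-1}I$ are independent, since $I$ contains $y$.

Put $n'=n$ on $\mathcal T_1$ and $n'=n-1$ on $\mathcal T_2$. At a point of either manifold, consider the functionals
\[
W\longmapsto\tau\big(d\,\nabla_1^{j_1}\cdots\nabla_{n'}^{j_{n'}}W(I)\big),\qquad j_1+\dots+j_{n'}\le p,
\]
on polynomials $W$ of degree $\le p+1$. They are differential operators evaluated at $I(\zeta)$, with leading terms $\tau(dI)\prod_i(\nabla_iI)^{j_i}$ in the symmetric algebra of $\CC^N$. So they are independent, and their vanishing on $W_1,\dots,W_{2m_0+1}$ imposes $(2m_0+1)\binom{p+n'}{n'}$ independent linear conditions. By \eqref{eq:growth}, for large $p$ this number exceeds the dimension of the manifold in question. The tuples $(W_a)$ that satisfy the conditions at some point therefore lie in countably many complex submanifolds of positive codimension. These meet the real tuples in a null set. Choose a real tuple outside it and put $w_a=W_a(I)$.

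A counterexample over $\K$ would solve the same finite system of equations and inequations in $\tau,\lambda$, whose coefficients lie in $B_p$. By elimination theory, solvability over an algebraically closed field is a disjunction of conditions $f_1=\dots=f_r=0\ne g$ with $f_i,g\in B_p$. If one of these holds in $\K$, then $g\notin\sqrt{(f_1,\dots,f_r)}$. By R\"uckert's Nullstellensatz it then holds at complex points arbitrarily near the base point, contrary to the choice of $w$.
\end{proof}

A module can be nonzero although its generators vanish in all fibers, as the module generated by a delta function shows. Theorem A of the Appendix says that three further relations kill such a module.

\begin{theorem}[Lie-Tresse]\label{thm:main}
Let $z$ be an admissible jet of rank $t$ for a Lie pseudo-group, and let $\D$ be any invariant frame at $z$.
\begin{enumerate}
\item If $t=n$, then
\[
\gen(z)\le\max\{1,\,2m_0+4-n(n-1)\},\qquad \gen(z,\D)\le2m_0+4+n.
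\]
\item If $t=n-1$, then
\[
\gen(z)\le\max\Big\{1,\,2m_0+7-\binom{n-1}2\Big\},\qquad
\gen(z,\D)\le2m_0+6+\binom{n+1}2.
\]
\item For each $t\le n-2$, the number $\gen(z)$ is unbounded over free actions and jets of rank $t$, already when $m=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w$ from Lemma \ref{lem:whitney} and $X,Y$ from \eqref{eq:XY}. An ideal stable under $X$ and $Y$ is stable under all $\nabla_i$, as Theorem A requires.

Let $t=n$. Case 1 of the lemma always applies, since $I$ contains $y$. So the $dI_j$ vanish in the fiber of $Q(w)$ at every prime of $A$. By Theorem A and \eqref{eq:add}, we can add three invariants to $w$ so that $Q(w)=0$. Proposition \ref{prop:crit} and Lemma \ref{lem:store}, with $h=2m_0+4$, give part 1.

Let $t=n-1$. In $\cR/\fs\cR$ the operator $T$ commutes with $A/\fs$. Regard this ring as generated by the commutative ring $B=(A/\fs)[T]$ and by $\nabla_1,\dots,\nabla_{n-1}$. It has the form required in the Appendix, because $[\nabla_i,T]$ and $[\nabla_i,\nabla_j]$ lie in $B$. By case 2 of the lemma, with $\lambda$ the image of $T$, the $dI_j$ vanish in the fiber of $Q(w)/\fs Q(w)$ at every prime of $B$. By Theorem A we can add three invariants to $w$ so that $Q(w)=\fs Q(w)$.

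Now return to $\cR$, and let $\fq$ be a prime of $A$ stable under all $\nabla_i$. If $\fq\supset\fs$, the fiber of $Q(w)$ at $\fq$ is zero. Otherwise $TI_j\notin\fq$ for some $j$. Indeed, if all $TI_j$ were in $\fq$, the commutation relations would put all $T\nabla_KI_j$ in $\fq$, and the chain rule would give $\fs\subset\fq$. So case 1 of the lemma applies at $\fq$. A second use of Theorem A adds three more invariants and gives $Q(w)=0$. Proposition \ref{prop:crit} and Lemma \ref{lem:store}, with $h=\binom n2+2m_0+7$, give part 2.

Part 3 is proved by the following example.
\end{proof}

\begin{Ex}
Split the independent variables as $(y,x')\in\R^t\times\R^{n-t}$, with $n-t\ge2$, and consider
\[
(y,x',u)\mapsto(y,\ x'+a,\ u+P(y,x')),
\]
where $P$ is a polynomial of degree $<e$ in $x'$ whose coefficients are arbitrary functions of $y$. This action is free. Its invariants are the functions of $y$ and of the $u_J$ with at least $e$ derivatives in $x'$, and the $D_i$ are invariant. The jet $z$ of $u=0$ has rank $t$.

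For any invariant frame and any choice of $\eta$ in Lemma \ref{lem:lower}, the $L_F$ span the ideal $\mathfrak i^e$ of $\cK_0\langle\partial_y\rangle[\partial_{x'}]$, where $\mathfrak i$ is generated by the central elements $\partial_{x'}$. The quotient $\mathfrak i^e/\mathfrak i^{e+1}$ is free of rank $\binom{e+n-t-1}{e}\ge e+1$ over the Noetherian ring $\cK_0\langle\partial_y\rangle$. Hence $\gen(z)\ge e+1-(n-1)t$.
\end{Ex}

\section{The size of the generating set for Lie groups}\label{sec:lie}

Let a Lie group $G$, with Lie algebra $\g$, act locally freely near some finite order projection of $z$. There is then a moving frame $\rho$ with $\rho(z)$ the identity \cite{FO}, and $z$ is admissible. Pull-back by $z'\mapsto\rho(z')\cdot z'$ is a projection $\iota:\F\to A$. We take $k_0$ at least as large as the order of $\rho$.

Let $\fk\subset\g$ consist of the generators whose characteristic vanishes on $S$. The characteristics embed $\g/\fk$ in $\cO^m$. The space $dA|_z$ is the annihilator of the prolonged $\g$, and the prolongation of a generator is a total derivative at $z$ exactly when the generator lies in $\fk$. Hence $\dim\fk=n-t$ and
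\[
dA|_z=C\oplus\langle dy^1,\dots,dy^t\rangle.
\]
Here contact covectors at $z$ are viewed as finite order functionals on $\cO^m$, and $C$ consists of those that vanish on $\g/\fk$.

Put $m'=m$ if $\fk=\g$, and $m'=m+1$ otherwise. For $t=0$ put
\[
\beta=m+\max_V\left\lceil\frac{\dim H^1(\fk,\g/\fk\otimes V)-\dim H^0(\fk,\g/\fk\otimes V)}{\dim V}\right\rceil,
\]
where $V$ runs over the finite dimensional simple complex $\fk$-modules.

\begin{theorem}\label{thm:lie}
Let $\D$ be any invariant frame at $z$.
\begin{enumerate}
\item If $t\ge1$, then $\gen(z,\D)\le m+1$ and $\gen(z)=\max\{1,\,m'-(n-1)t\}$.
\item If $t=0$, then $\beta\le\gen(z,\D)\le\max\{\beta,m+n\}$.
\end{enumerate}
\end{theorem}

The gain over Section \ref{sec:LT} comes from choosing $w$ so that $\Omega/\Omega(w)$ is finitely generated over $A$. Then only the fiber at $z$ matters.

\subsection{Invariants of finite type}

Fix $g$ bracket generating invariant derivations, with coefficients of order $\le k_0$, and let $h\ge m+g-1$. Let $X_1,\dots,X_h$ be constant combinations of them such that any $g$ of the coefficient vectors are independent. Choose $e_1,\dots,e_h\in\R^m$, any $m$ of which are independent. Total derivatives act on contact forms by Lie differentiation. Let $\theta^\alpha=d_Vu^\alpha$, and let $\cC^k$ be the $\F$-span of the $X_K\theta^\alpha$ with $|K|\le k$. These modules exhaust the contact forms, and the elements of $\cC^k$ have order $\le k$.

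\begin{lemma}\label{lem:finite}
There are integers $c,k_1$, a basis $\vartheta$ of $\cC^0$ and a tuple $w^0\in A^h$ with the following properties, where $\W=w^0+B_0^h$.
\begin{enumerate}
\item Every $w\in\W$ satisfies $d_Vw_a\equiv X_a^c(e_a\cdot\vartheta)\pmod{\cC^{c-1}}$.
\item If contact forms $\omega_a$ satisfy the same congruences, then for $k>k_1$ the module $\cC^k$ is spanned by $\cC^{k-1}$ and the $X_K\omega_a$ with $|K|=k-c$.
\item Every $w\in\W$ satisfies $\Omega=\Omega(w)+A\,dA_{k_1}$.
\end{enumerate}
Parts 2 and 3 persist, with coefficients polynomial in $\epsilon$, when $\omega$ or $w$ depends polynomially on a parameter $\epsilon$.
\end{lemma}

\begin{proof}
1. Choose $b$ such that $\cC^b$ contains the contact forms of order $\le k_0$. Choose $c>b$ such that $\cC^{c-1}$ contains those of order $\le b$. Write $X_a=\sum q^iD_i$ and $X_a^c=\sum_J\gamma_JD^J$. The identity
\begin{equation}\label{eq:dV}
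d_V(X_aF)=X_a\,d_VF+\sum_i(D_iF)\,d_Vq^i
\end{equation}
shows that $d_V(X_a^jq^i)\in\cC^{b+j}$. Now $\gamma_J$ is a polynomial in the $X_a^jq^i$ with $j\le c-|J|$, so $d_V\gamma_J\in\cC^{c-1}$ when $|J|>b$. Therefore
\[
F_a=\sum_{|J|>b}\gamma_J\,e_a\cdot u_J\quad\text{satisfies}\quad
d_VF_a\equiv X_a^c(e_a\cdot\theta)\pmod{\cC^{c-1}}.
\]
Pull-back by a group element $\varphi$ commutes with the $X_a$ and sends $\theta$ to $P(\varphi)\theta$ for an invertible matrix $P(\varphi)$ of functions. The contact part of $\varphi^*dx^i$ lies in $\cC^0$. So $d_V(\varphi^*F_a)\equiv e_a\cdot P(\varphi)X_a^c\theta$, with all coefficients analytic in $\varphi$. Substituting $\varphi=\rho$ adds only terms in $d_V\rho$, which lie in $\cC^b$. Thus $w_a^0=\iota F_a$ and $\vartheta=P(\rho)\theta$ have the required property. It extends to $\W$ because $d_VB_0\subset\cC^b$.

2. Suppose brackets of length $\le\sigma$ span the total derivatives. The $X_a$ act $\F$-linearly on $\bigoplus\cC^k/\cC^{k-1}$, and longer brackets act there as zero. So this module is generated by $\vartheta$ over $\F\otimes U$, where $U$ is the enveloping algebra of the free $\sigma$-step nilpotent Lie algebra $\fn$ on $g$ generators. It suffices to show that the graded module $U^m/\sum UX_a^ce_a$ is finite dimensional.

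At a point $\xi\in\fn_\CC^*$ of its characteristic variety the vectors $\xi(X_a)^ce_a$ do not span, so at least $h-m+1\ge g$ of the $\xi(X_a)$ vanish. The ideal of each irreducible component therefore contains $g$ of the $X_a$. By Gabber's theorem \cite{Ga} such an ideal is closed under the Poisson bracket, so it contains $\fn$. The characteristic variety is thus at most a point, as required.

3. Let $\cC'$ be the $\F$-span of the $d_V\D_Kw_a$. By \eqref{eq:dV} for the $\D_i$, we have $\D_i\cC'\subset\cC'+\cC^b$, and hence $X_a\cC'\subset\cC'+\cC^b$. So $X_Kd_Vw_a\in\cC'+\cC^{b+|K|-1}$. Part 2 now gives $\cC^k\subset\cC'+\cC^{k-1}$ for $k>k_1$, where we may assume $k_1\ge k_0$. Every 1-form is therefore a combination of the $d\D_Kw_a$ and the differentials of coordinates of $J^{k_1}(\E)$. Apply $\iota$.

The same arguments work over $\F[\epsilon]$.
\end{proof}

\begin{Rem}\label{rem:nak}
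By part 3, Nakayama's lemma and Proposition \ref{prop:crit}, a tuple $w\in\W$ generates as soon as the covectors $d\D_Kw_a|_z$ span $dA|_z$.
\end{Rem}

\subsection{Jets of positive rank}

\begin{proof}[Proof of Theorem \ref{thm:lie}, part 1]
Take $k_0$ so large that $B_0$ contains all $y^a$ and $\D_iy^a$. Apply Lemma \ref{lem:finite} with $g=2$ and $X_a=X+aY$, indexed by $a=0,\dots,m$. Define $L_F$ using $\eta=y$, so that it has coefficients in $\cO$. The functionals $v\mapsto(L_Fv)(0)$ make up $C$.

\emph{Step 1: the linearized equations.} For $w\in\W$ let $V(w)\subset\cO^m$ be the common kernel of the $L_{w_a}$. It contains $\g/\fk$, and it is finite dimensional by part 2 of the lemma, restricted to $S$. Choose $w$ with $\dim V(w)$ minimal. We claim that $V(w)=\g/\fk$.

The determinant of the principal symbol of $L_{w_1},\dots,L_{w_m}$ is nonzero at $d\bar y^1(0)$, since $X_ay^1=1$. The characteristic variety of a submodule is contained in that of the module. Apply this to the submodule that $L_{w_0}$ generates modulo the other $L_{w_a}$. We obtain operators $Z_a\in\cO\langle\partial\rangle$ with
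\begin{equation}\label{eq:syz}
\sum_{a=0}^mZ_aL_{w_a}=0,
\end{equation}
where $Z_0$, of order $r$ say, is non-characteristic at $d\bar y^1(0)$.

Let $v\in V(w)$ and $F\in B_0$. Replace $w_0$ by $w_0+\epsilon(y^1)^rF$. By part 2 of the lemma, the resulting kernels are dual to the fibers of a finitely generated $\R[\epsilon]$-module. By minimality this module is free near $\epsilon=0$. So $v$ extends to a solution $v+\epsilon\dot v$ modulo $\epsilon^2$, which means
\[
L_{w_0}\dot v=-(\bar y^1)^rL_Fv,\qquad L_{w_a}\dot v=0\quad(a\ge1).
\]
By \eqref{eq:syz}, $Z_0((\bar y^1)^rL_Fv)=0$. Uniqueness in the formal Cauchy problem gives $L_Fv=0$. By \eqref{eq:rec} this extends from $B_0$ to all $F\in A$, so $v\in\g/\fk$. The claim follows. Dually, the functionals $v\mapsto(\D_KL_{w_a}v)(0)$ span $C$.

\emph{Step 2: recovering $y$.} For $b=1,\dots,t$, expand $X^bZ_a$ in the $\D_K$ and evaluate the coefficients at $0$. This gives constant coefficient operators $Z_{ba}$ in $\D$ with $\sum_a(Z_{ba}L_{w_a}v)(0)=0$ for all $v$. The operator $Z_{b0}$ has order $r+b$ and is non-characteristic at $d\bar y^1(0)$.

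There is a polynomial $f(y)$ with $d_H(Z_{b0}f)|_z=d_Hy^b|_z$ for all $b$. Indeed, its homogeneous part of degree $r+b+1$ does not affect the earlier conditions. It can be chosen to meet the $b$th, because a nonzero homogeneous constant coefficient operator is surjective on polynomials.

Enlarge $k_1$ so that $Z_{b0}f\in A_{k_1}$. Subtract polynomials in $y$ from the $w_a$ so that the $\bar w_a$ vanish to very high order. This keeps $w$ in $\W$ and does not change $L_{w_a}$. For any prescribed finite set of words $K$, the covector $d\D_Kw_a|_z$ then equals $v\mapsto(\D_KL_{w_a}v)(0)$. We may therefore assume that the span of these covectors contains $C\cap dA_{k_1}|_z$, and that $\sum_adZ_{ba}w_a|_z=0$.

Put $w^\epsilon=(w_0+\epsilon f,w_1,\dots,w_m)$. Let $P_\epsilon$ be the span of the $d\D_Kw^\epsilon_a|_z$ and the $dZ_{b0}f|_z$. Then $P_0\supset dA_{k_1}|_z$. By part 3 of the lemma, the spaces $dA|_z/P_\epsilon$ are the fibers of a finitely generated $\R[\epsilon]$-module, and the fiber at $0$ vanishes. So $P_\epsilon=dA|_z$ for some $\epsilon\ne0$. For this $\epsilon$ the covectors $dZ_{b0}f|_z=\epsilon^{-1}\sum_adZ_{ba}w_a^\epsilon|_z$ are redundant. By Remark \ref{rem:nak}, $w^\epsilon$ generates. Thus $\gen(z,\D)\le m+1$.

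\emph{Step 3: the upper bound for $\gen(z)$.} If $\fk\ne\g$, apply the above to an adapted frame and use Lemma \ref{lem:store} with $h=m+1$. If $\fk=\g$, then $G$ acts locally freely on $\E$, with orbits tangent to $S$. Locally $\E=G\times\R^t\times\R^m$, with invariant coordinates $y,w$ on the last two factors, and $S$ is a graph over $G\times\R^t$. The total derivatives along the $\partial/\partial y^a$ and along the invariant vector fields of $G$ form an adapted frame for which $y,w$ generate. Use Lemma \ref{lem:store} with $h=m$.

\emph{Step 4: the lower bound.} Here $m_0=m$, so Lemma \ref{lem:lower} gives $k+(n-1)t\ge m$ for any $k$ generators. Suppose that equality holds and $\fk\ne\g$. Put $R=\cK\langle\partial\rangle$ and let $E$ be the quotient of $R^m$ by the operators $L_F$ of that lemma. It is finite dimensional over $\cK$, since all symbols of large degree occur. It is nonzero, since the $L_F$ kill $\g/\fk$. By rank, the $m$ relations are independent, so there is an exact sequence $0\to R^m\to R^m\to E\to0$. But the Spencer resolution of $E$ gives $\operatorname{Ext}^n_R(E,R)\cong E^*\ne0$. This is impossible for $n\ge2$.
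\end{proof}

\subsection{Jets of rank zero}

\begin{proof}[Proof of Theorem \ref{thm:lie}, part 2]
Now $\fk$ acts simply transitively on $S$, and it acts on the normal fields $\cO^m$ by Lie derivatives. The finite order functionals on $\cO^m$ form a free module of rank $m$ over $U=U(\fk)$. So we have exact sequences
\begin{gather*}
0\to C\to U^m\to(\g/\fk)^*\to0,\\
0\to H^0(\fk,\g/\fk\otimes V)\to V^m\to\Hom_U(C,V)\to H^1(\fk,\g/\fk\otimes V)\to0.
\end{gather*}
Thus $\beta=\max_V\lceil\dim\Hom_U(C,V)/\dim V\rceil$.

Every invariant $F$ is constant on $S$, so $\ell_F$ commutes with $\fk$. At the origin each $\D_i$ agrees with an element of $\fk$, and these elements form a basis. Hence the $d\D_Kw_a|_z$ span the submodule of $C=dA|_z$ generated by the $dw_a|_z$. If $k$ invariants generate, then $\Hom_U(C,V)$ embeds in $V^k$, and so $k\ge\beta$.

For the upper bound put $h=\max\{\beta,m+n\}$. The Casimir element of a Levi factor of $\fk$ and a basis of the radical act by scalars on each $V$, and these scalars determine $V$ up to finitely many choices. Substitute each of these elements into its characteristic polynomial on $(\g/\fk)^*$. This gives elements $\Theta_i\in U$ that annihilate $(\g/\fk)^*$.

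Call $V$ \emph{exceptional} if all $\Theta_i$ vanish on it, or if one of the two cohomology groups is nonzero. In the latter case $\Lambda^j\fk^*\otimes\g/\fk\otimes V$ has a trivial composition factor for $j=0$ or $1$, because $\fk$ acts trivially on cohomology. Tensor products of simple modules are semisimple, so $V^*$ is then a composition factor of $\Lambda^j\fk^*\otimes\g/\fk$. Hence there are finitely many exceptional modules.

Take $k_0$ so large that $C_0=dB_0|_z\otimes\CC$ has two properties. It contains the products of the $\Theta_i$ with the basis vectors of $U^m$, and every nonzero homomorphism from $C$ to an exceptional $V$ maps $C_0$ onto $V$. Apply Lemma \ref{lem:finite} to $\D_1,\dots,\D_n$, with $g=n$. For $w\in\W$ the module $C/\sum U\,dw_a|_z$ is finite dimensional. By Remark \ref{rem:nak}, it suffices to find $w\in\W$ such that no nonzero homomorphism $C\to V$ kills all $dw_a|_z$. We show that the bad tuples lie in countably many proper subvarieties of $dw^0|_z+C_0^h$.

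If $V$ is exceptional, each nonzero homomorphism imposes $h\dim V$ conditions. Up to scale, these homomorphisms form a projective space of dimension $<\beta\dim V$.

If $V$ is not exceptional, then $\Hom_U(C,V)=V^m$, and a tuple is bad when the map $\Lambda:V^m\to V^h$ that it defines is not injective. Using a $\Theta_i$ that is nonzero on $V$, we can change $\Lambda$ to $\Lambda+P\otimes1$ for any scalar $h\times m$ matrix $P$. The variety of bad $P$ has its asymptotic cone inside $\{\operatorname{rank}P<m\}$. So its codimension is at least $h-m+1>n$. The modules $V$ form countably many algebraic families, each parametrized by the characters of $\fk$ and hence of dimension $\le n$. This finishes the proof.
\end{proof}

\begin{Ex}
Consider $(x,u)\mapsto(x+a,u+P(x))$, where $P$ is an $\R^m$-valued polynomial of degree $\le e$, with the frame $D_i$. In \cite{A} this action is given the $m\binom{n+e}{n-1}$ generators $u_J^\alpha$ with $|J|=e+1$.

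At the jet of $u=0$, only the trivial module $V$ has cohomology. The polynomial Poincar\'e lemma gives $\dim H^0=m$ and $\dim H^1=m\binom{n+e}{n-1}$. So $\beta=m\binom{n+e}{n-1}$, and no smaller set generates there.

At every jet that is not the jet of a polynomial of degree $\le e+1$, we have $t\ge1$, and $m+1$ invariants generate with the same frame. Fewer do not. Since $\ell_{D_iF}=\partial_i\ell_F$, the linearizations of a generating set generate all $\ell_F$, and the argument of Step 4 applies to the module they span. So the bound $m+1$ for prescribed frames is optimal.
\end{Ex}

\section*{Appendix: Modules with vanishing fibers}

Let $\cR$ be a $\mathbb Q$-algebra generated by a commutative subalgebra $B$ and elements $\nabla_1,\dots,\nabla_n$, now with $n\ge1$, such that
\[
[\nabla_i,B]\subset B,\qquad[\nabla_i,\nabla_j]\in\mathcal L:=B+\sum_kB\nabla_k.
\]
An element $Z\in\mathcal L$ acts on $B$ by the derivation $Z(b)=[Z,b]$. An ideal of $B$ is \emph{differential} if it is stable under all $\nabla_i$. Let $X,Y\in\mathcal L$ be such that every ideal stable under both is differential. We do not assume that $B$ is Noetherian.

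\begin{thmA}
Let $Q$ be an $\cR$-module generated by $v_1,\dots,v_N$. Suppose the $v_j$ vanish in $Q\otimes_B\operatorname{Frac}(B/\fq)$ for every differential prime $\fq$. Then $Q$ is generated by three elements
\[
\sum_jX^{lj}v_j,\qquad\sum_jY^{lj}v_j,\qquad\sum_j\Lambda_jv_j,
\]
where $l\ge1$ is an integer and the $\Lambda_j$ are polynomials in $\nabla$ with rational coefficients.
\end{thmA}

\begin{proof}
We use twice the compactness of the constructible topology: a cover of an affine scheme by constructible sets has a finite subcover.

\emph{Step 1: the choice of $l$.} For a prime $\fp$ of $B$, put $\ord b=\min\{|K|:\nabla_K(b)\notin\fp\}$. The elements of infinite order form the largest differential ideal $\fq\subset\fp$, which is prime in characteristic zero \cite[3.3.2]{D}. By hypothesis some $g\notin\fq$ has $gv_j\in\fq Q$ for all $j$. Thus
\begin{equation}\tag{A.1}\label{eq:A}
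gv_j=\sum_{i,K}b_{jiK}\nabla_Kv_i,\qquad \ord g\le o,\qquad\ord b_{jiK}>o+|K|,
\end{equation}
for some integer $o$. For fixed $g$, $b_{jiK}$ and $o$, the inequalities define a constructible set of primes. So there is one $l\ge1$ such that every prime admits a relation \eqref{eq:A} with $o\le l$.

\emph{Step 2: the choice of $\Lambda_j$.} If $n=1$, take $\Lambda_j=0$. Otherwise choose a rational form $F_0(\xi)$ of degree $2n$ that vanishes on no 2-dimensional subspace over any field of characteristic zero. This is possible because vanishing on a given subspace imposes $2n+1$ conditions, and the Grassmannian has dimension $2n-4$.

Consider an algebraically closed field $\K\supset\mathbb Q$, a subspace $E\subset\K^n$ of dimension $\ge2$ with a chosen basis, and a nonzero form $\gamma$ on $E^*$ of degree $\le l$. Call a form $F(\xi)$ of degree $2n$ \emph{good} for $(E,\gamma)$ if some $e\in E$ satisfies
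\[
F(e)=0,\qquad F_0(e)\ne0,\qquad\gamma(d_eF|_E)\ne0.
\]
The variety of pairs $(e,F)$ with $e\in E\setminus0$ and $F(e)=0$ is irreducible and maps onto the space of forms. The two inequalities hold on a nonempty open part of it: take a general pair $(e,\lambda)\in E\times E^*$ with $\lambda(e)=0$, and a form $F$ with $F(e)=0$ and $d_eF|_E=\lambda$. So the good forms contain a dense open set, and hence a rational form.

For a fixed rational $F$, being good is a constructible condition on $(E,\gamma)$. So one finite set $\Phi$ of rational forms contains a good form for every $(E,\gamma)$. Put
\[
P=\prod_{F\in\Phi}F^l,\qquad P_0=F_0^{l|\Phi|},
\]
and let $\Lambda_j$ be $P^jP_0^{N-j}$ with $\nabla$ substituted for $\xi$, in any order. These forms all have the same degree.

\emph{Step 3: a quotient made of delta functions.} Replace $Q$ by its quotient by the three elements, and suppose $Q\ne0$. Let $\fp$ be a minimal prime over the common annihilator of the $v_j$ in $B$, and localize at $\fp$. The $\nabla_i$ extend by the quotient rule. Every $f\in\fp$ acts locally nilpotently on $Q$, because it does so on the $v_j$, and $f^kv=0$ implies $f^{k+1}\nabla_iv=0$. As $Q$ is nonzero and finitely generated, we may replace it by a simple quotient.

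Let $\K=B/\fp$, and let $E\subset\K^n$ be spanned by the gradients $(\nabla_i(f))_i$ of the $f\in\fp$. Choose $f_1,\dots,f_s\in\fp$ whose gradients form a basis of $E$. Change $\nabla$ by an invertible matrix over $B$ to $\delta_1,\dots,\delta_n$, where $\delta_i(f_k)$ is $1$ for $i=k$ and $0$ otherwise. For $i>s$, the element $\delta_i$ commutes with the $f_k$ and preserves $\fp$. Let $\cR_0$ be generated by $B$ and these $\delta_i$.

Filter $Q$ by $Q^k=\{v:(f_1,\dots,f_s)^{k+1}v=0\}$. The $[\delta_i,\delta_j]$ commute with the $f_k$, so $\delta_1,\dots,\delta_s$ induce commuting operators $\nu_1,\dots,\nu_s$ of degree one on $\operatorname{gr}Q$. With the $f_k$ they make $\operatorname{gr}Q$ a module over a Weyl algebra. Kashiwara's lemma \cite[\S1.6]{HTT} says that such a module, on which the $f_k$ are locally nilpotent, is the space of polynomials in $\nu$ with coefficients in the common kernel of the $f_k$. Thus
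\[
\operatorname{gr}Q=Q^0[\nu_1,\dots,\nu_s],\qquad Q=\bigoplus_{\alpha\in\mathbb N^s}\delta^\alpha Q^0.
\]
Since $\cR=\sum\delta^\alpha\cR_0$ and $Q$ is simple, $Q^0=\cR_0v$ for every nonzero $v\in Q^0$.

We claim that $\fp Q^0=0$. Otherwise take $0\ne v\in\fp Q^0$. Then $v=\sum_{|K|\le r}b_K\delta_Kv$, with $b_K\in\fp$ and words $K$ in the indices $>s$. For such words $J$ with $|J|\le r$, give $\delta_J(b_K)\in\fp$ the weight $r+1-|J|$. Let $\mathfrak a_k$ be the ideal generated by products of these elements of total weight $\ge k$, so that $\mathfrak a_0=B$. For $i>s$ we have $\delta_i(\mathfrak a_{k+1})\subset\mathfrak a_k$. Hence $\mathfrak a_kv=0$ implies $\mathfrak a_{k+r}\delta_Kv=0$, and then $\mathfrak a_{k-1}v=0$. But $\mathfrak a_kv=0$ for large $k$, by local nilpotence. So $v=0$, and the claim is proved.

\emph{Step 4: leading terms.} Let $b\in B$ have $\ord b\ge k$. Commuting $b$ past $\delta^\alpha$ and using $\fp Q^0=0$, we see that $b$ lowers the filtration by $k$ and induces the operator
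\[
\sum_{\alpha\in\mathbb N^s,\ |\alpha|=k}\frac{\delta^\alpha(b)\bmod\fp}{\alpha!}\,(-\partial_\nu)^\alpha.
\]
This operator is nonzero if $\ord b=k$. Indeed, modulo $\fp$ the $k$th derivatives of $b$ are symmetric in their indices, and they vanish when the outermost index exceeds $s$. Also, $\nabla_i$ raises the filtration by at most one and induces multiplication by $\xi_i|_E$, where $\nu$ serves as coordinates on $E$.

Let $D$ be the largest filtration degree of the $v_j$, and let $h_j$ be their images in $Q^D/Q^{D-1}$. Applying a suitable $\K$-linear functional on $Q^0$, we may take the $h_j$ to be scalar forms of degree $D$ on $E$, not all zero. By \eqref{eq:A},
\[
\gamma(\partial_\nu)h_j=0\quad\text{for all }j,
\]
where $\gamma$ is a nonzero form of degree $\le l$.

If $s=0$, then $\gamma$ is a nonzero constant, which is a contradiction.

If $s=1$, then $D<l$. The prime $\fp$ is not differential, so one of $X,Y$, say $X$, does not preserve it. Then $X(f_1)$ is a unit, and $X$ raises the degree of every nonzero element by exactly one. The nonzero terms of $\sum X^{lj}v_j=0$ then have distinct degrees, which is a contradiction.

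If $s\ge2$, the third relation gives $\sum_jP^jP_0^{N-j}h_j=0$ on $E$. Over the algebraic closure of $\K$, take $F\in\Phi$ good for $(E,\gamma)$, with its point $e$. Near $e$, the hypersurface $\{F=0\}\subset E$ is smooth and non-characteristic for $\gamma(\partial_\nu)$. So each nonzero $h_j$ vanishes along it to order $<l$. Meanwhile $P$ vanishes along it to a finite order $\ge l$, and $P_0$ does not vanish. Here finiteness requires that no member of $\Phi$ vanish identically on $E$. We ensure this in Step 2 by choosing each rational form, as we may, in the dense open set of forms that vanish on no 2-dimensional subspace. The nonzero terms of the sum now have distinct orders of vanishing, which is the final contradiction.
\end{proof}

\end{document}
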